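# Exact Criteria for the Transformation of Pure Gaussian Entangled States

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction. 2 Pure Gaussian states and majorization. 3 Concentration of squeezing. 4 Dilution of squeezing. 5 Weak squeezing and symplectic embeddings. 6 Catalysts and many copies. A Elementary inequalities.

## 1 Introduction

The notes [1] prove that a two-mode squeezed vacuum state majorizes every more strongly squeezed one. Two parties sharing one pair of modes can therefore lower its squeezing deterministically by local operations and classical communication (LOCC). With several pairs they can also move squeezing from one pair to another, and this paper asks for the exact price of doing so.

Giedke, Eisert, Cirac, and Plenio [2] showed that Gaussian LOCC cannot increase any of the ordered squeezing parameters, and gave an example in which general LOCC can. The strongest general result I know of is the sufficient condition of Jabbour, García-Patrón, and Cerf [3]. For two pairs it reads

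$$\sinh r_\uparrow\cosh r_\downarrow\ \geq\ \sinh r'_\uparrow\cosh r'_\downarrow, \tag{1}$$

where primes denote final values and the arrows mark the pairs that gain and lose squeezing. They observed numerically that it is not necessary. The resulting concentration rule has recently been applied to quantum networks [4].

Here we obtain conditions which are both necessary and sufficient:

- For $N$ pairs, concentration of squeezing into the strongest pair is governed exactly by $\prod_j\cosh r_j$, and dilution out of it by $\prod_j\log\coth r_j$. This holds whenever $\log\coth r_j$ changes, for each of the other pairs, by a factor of at least 2 (concentration) or 3 (dilution). The constant 2 is optimal, and 3 cannot be lowered below $17/6$.
- No closed formula covers all the remaining cases. For two weakly squeezed pairs, LOCC convertibility becomes the problem of embedding one four-dimensional ellipsoid symplectically into another, and its boundary contains an infinite staircase.
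- With a finite-dimensional catalyst, or with many copies, the restriction on the factors disappears, and we characterize convertibility for all $N$ up to boundary cases.

The published theorems that we need are stated where they are used. Two calculus inequalities are proved in the appendix.

## 2 Pure Gaussian states and majorization

### 2.1 The Schmidt distribution

Up to local unitaries, a pure bipartite Gaussian state is a product of two-mode squeezed vacua with parameters $r_1\geq\dots\geq r_N$ [2, 5]. We label it by $\boldsymbol\beta=(\beta_1,\dots,\beta_N)$, where

$$\beta_j=2\log\coth r_j,\qquad \beta_1\leq\dots\leq\beta_N,$$

and logarithms are natural. Small $\beta$ means strong squeezing, and $\beta=\infty$ is the vacuum. Initial parameters are always taken finite. The Schmidt distribution is $\mathbf p(\boldsymbol\beta)=\bigotimes_j\mathbf p(\beta_j)$, with

$$p_n(\beta)=\frac{e^{-n\beta}}{G(\beta)},\qquad G(\beta)=\frac1{1-e^{-\beta}}=\cosh^2r .$$

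The *tail* $T_k$ of a distribution is the probability left after removing its $k$ largest entries. We write $\boldsymbol\beta\to\boldsymbol\beta'$ when $\mathbf p(\boldsymbol\beta)\prec\mathbf p(\boldsymbol\beta')$, that is, when

$$T_k(\boldsymbol\beta)\geq T_k(\boldsymbol\beta')\quad\text{for all }k.$$

By Nielsen's theorem [6], this is equivalent to deterministic LOCC convertibility, understood in infinite dimension as convertibility to arbitrary accuracy [7]. The relation is transitive and is preserved when the same tensor factor is added to both sides. For one pair $T_k=e^{-k\beta}$, so that $\beta\to\beta'$ exactly when $\beta\leq\beta'$. This is the result of [1].

We will use two elementary facts. First, let $\boldsymbol\pi_m(\beta)$ be the distribution on $\{0,\dots,m-1\}$ proportional to $e^{-n\beta}$. Dividing $n$ by $m$ with remainder gives the classical factorization

$$\mathbf p(\beta)=\boldsymbol\pi_m(\beta)\otimes\mathbf p(m\beta), \tag{2}$$

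up to the order of the entries.

Second, list the *levels* $\boldsymbol\beta\cdot\mathbf n$, $\mathbf n\in\mathbb N^N$, with repetitions, as $0=E_0<E_1\leq E_2\leq\dots$ Then

$$e^{-E_k}\leq T_k(\boldsymbol\beta)\leq\sum_{j\geq k}e^{-E_j}. \tag{3}$$

The upper bound holds because $G\geq1$. For the lower one, let $\mathbf n$ be the point carrying $E_k$. The tail contains the whole orthant $\mathbf n+\mathbb N^N$, whose probability is $e^{-E_k}$.

### 2.2 Two necessary conditions

The Rényi entropies $S_\alpha=(1-\alpha)^{-1}\log\sum_np_n^\alpha$ are additive and cannot increase in a conversion. For one pair,

$$S_\alpha(\beta)=\frac{\alpha\log(1-e^{-\beta})-\log(1-e^{-\alpha\beta})}{1-\alpha}. \tag{4}$$

This tends to $\log G(\beta)$ as $\alpha\to\infty$, and equals $-\log\alpha-\log\beta+o(1)$ as $\alpha\to0$. Hence $\boldsymbol\beta\to\boldsymbol\beta'$ requires the *peak condition*

$$\prod_jG(\beta_j)\geq\prod_jG(\beta'_j), \tag{5}$$

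which compares the largest Schmidt coefficients, and the *volume condition*

$$\prod_j\beta_j\leq\prod_j\beta'_j. \tag{6}$$

The next two chapters show when these conditions are sufficient.

## 3 Concentration of squeezing

### 3.1 The criterion

How much can the strongest pair gain when the others give up part of their squeezing?

**The concentration criterion.** *Suppose that each $j\geq2$ satisfies one of*

$$\beta'_j\geq2\beta_j,\qquad \beta'_j\geq\beta_j\geq2\beta_1,\qquad \beta_j'=\beta_j.$$

*Then $\boldsymbol\beta\to\boldsymbol\beta'$ if and only if the peak condition (5) holds.*

It is enough to prove the following statement about two pairs. If $a\leq b\leq b'\leq\infty$ and $G(a)G(b)=G(a')G(b')$, then

$$(a,b)\to(a',b')\qquad\text{whenever } b'\geq2b\ \text{ or }\ b\geq2a. \tag{7}$$

Indeed, apply (7) to the first pair together with each of the others in turn. The first parameter only decreases, so the hypotheses remain valid. By (5) it ends at a value not larger than $\beta_1'$, and the one-pair result completes the conversion.

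We first prove (7) for $b'=2b$. After that step the ratio of the two parameters is at least 2, so only the case $b\geq2a$ will remain.

### 3.2 Doubling the parameter of the weaker pair

For $b'=2b$ we have $G(a')=G(a)(1+e^{-b})$. By (2), we need to show that

$$\mathbf p(a)\otimes\boldsymbol\pi_2(b)\prec\mathbf p(a').$$

The levels on the left form two ladders of step $a$, starting at $0$ and at $b$. Remove the $k$ largest entries, and let the largest remaining one have level $E$ and probability $T_k-T_{k+1}$.

The first remaining level of the other ladder is at most $E+b$. Either it is the bottom of that ladder, or its predecessor has been removed, in which case it is at most $E+a$. Summing the two geometric series gives

$$T_k\geq G(a)(1+e^{-b})(T_k-T_{k+1})=G(a')(T_k-T_{k+1}).$$

Thus $T_{k+1}\geq e^{-a'}T_k$, and $T_k\geq e^{-ka'}$ follows by induction, as required.

### 3.3 Transferring squeezing continuously

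Now let $b\geq2a$. Consider the path along which $G(a)$ is proportional to $e^{t}$ and $G(b)$ to $e^{-t}$. The ratio $b/a$ increases strictly along it. We show that $1-T_k$ does not decrease, and the endpoint $b'=\infty$ then follows by continuity.

The quantity $1-T_k$ is the largest probability of a Young diagram with $k$ cells in $\mathbb N^2$. Being a maximum of finitely many smooth functions of $t$, it is locally Lipschitz. It therefore suffices to check its derivative when $b/a$ is irrational, which excludes only countably many times. The optimal diagram is then unique and has the form

$$\Lambda=\{(n,j):na+jb\leq E\}.$$

**The derivative.** Number the rows of $\Lambda$ by $j=0,\dots,J$. Their lengths $L_j$ are given by

$$\frac{E-jb}{a}=L_j-1+\rho_j,\qquad 0\leq\rho_j<1.$$

Set $L_{J+1}=0$ and define

$$q=e^a,\qquad w_j=q^{\rho_j}\in[1,q),\qquad \ell_j=L_j-L_{j+1},\qquad[\ell]=1+q+\dots+q^{\ell-1}.$$

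The last cell of row $j$ has probability $Cw_j$, where $C=e^{-E}/[G(a)G(b)]$. There are $\ell_i$ columns ending in row $i$. They have height $i+1$, and their top cells have total probability $Cw_i[\ell_i]$.

Row $j$ has probability $p_j(b)(1-e^{-aL_j})$, and $d(e^{-a})/dt=1-e^{-a}$. Through the change of $a$, each row therefore loses probability at a rate equal to its length times the probability of its last cell. Through the change of $b$, each column gains probability in the same way. Since $L_j=\sum_{i\geq j}\ell_i$, we get

$$\frac{d}{dt}(1-T_k)=C\sum_{i=0}^JD_i,\qquad D_i=(i+1)w_i[\ell_i]-\ell_i\sum_{j\leq i}w_j.$$

The sum is nonnegative once we show that

$$D_i\geq w_i-1\quad(i<J),\qquad D_J\geq-\sum_{j<J}(w_j-1). \tag{8}$$

For $i<J$ the integer $\ell_i=b/a-\rho_i+\rho_{i+1}$ is larger than 1, so there are three cases.

**Rows with $\ell_i\geq3$.** The arithmetic–geometric mean inequality gives $[\ell_i]\geq\ell_iq$. As $w_j<q$, we obtain $D_i\geq(i+1)\ell_iq(w_i-1)$. This implies (8), also when $i=J$.

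**Rows with $\ell_i=2$ and $i<J$.** Here $\delta=b/a-2=\rho_i-\rho_{i+1}$ lies in $[0,\rho_i]$. The sequence $\rho_i,\rho_{i-1},\dots,\rho_0$ is generated by adding $\delta$ modulo 1. It splits into increasing arithmetic progressions in $[0,1)$, the first starting at $\rho_i$ and the others below $\delta\leq\rho_i$.

The mean of the convex function $q^\rho$ over an arithmetic progression is at most the mean of its two end values, hence at most $(w_i+q)/2$. Therefore

$$D_i\geq(i+1)\big[w_i(1+q)-(w_i+q)\big]=(i+1)q(w_i-1)\geq w_i-1.$$

**The last row, with $\ell_J\leq2$.** If $\ell_J=1$, then $D_J=\sum_{j<J}(w_J-w_j)\geq\sum_{j<J}(1-w_j)$. If $\ell_J=2$, then

$$D_J=w_J(q-1)+\sum_{j<J}\big[w_J(1+q)-2w_j\big]\geq\sum_{j<J}(1+q-2w_j)\geq\sum_{j<J}(1-w_j).$$

This proves (8), and with it the concentration criterion.

### 3.4 An example: merging all the pairs into one

Taking $\beta_j'=\infty$ for $j\geq2$, we find that an *arbitrary* pure Gaussian state can be converted into a single two-mode squeezed vacuum with parameter $r'$ if and only if

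$$\cosh r'\leq\prod_j\cosh r_j.$$

The rule of [3, 4] reaches $\sinh r'=\sinh r_1\prod_{j\geq2}\cosh r_j$. For $N$ equal pairs with mean photon number $\bar n=\sinh^2r$ per mode, it yields $\bar n'=\bar n(1+\bar n)^{N-1}$. The optimum is $\bar n'=(1+\bar n)^N-1$, which is $N$ times larger in the limit of weak squeezing.

## 4 Dilution of squeezing

### 4.1 The criterion

We now ask the opposite question: how much must the strongest pair give up in order to strengthen the others?

**The dilution criterion.** *Suppose that $\beta_j/\beta'_j\in\{1,2\}\cup[3,\infty)$ for each $j\geq2$. Then $\boldsymbol\beta\to\boldsymbol\beta'$ if and only if the volume condition (6) holds.*

Again it is enough to treat two pairs. We will show that, for $a\leq b$,

$$(a/m,\,mb)\to(a,b)\qquad\text{whenever } m=2\ \text{ or }\ m\geq3. \tag{9}$$

Apply (9) to the first pair together with each of the others. The first parameter grows to $\beta_1\prod_{j\geq2}(\beta_j/\beta'_j)$, which by (6) is at most $\beta_1'\leq\beta_j'$. Hence $a\leq b$ at every step, and the one-pair result completes the conversion.

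The case $m=2$ follows from (2), since

$$\mathbf p(a/2,2b)=\boldsymbol\pi_2(a/2)\otimes\mathbf p(a,2b),\qquad \mathbf p(a,b)=\boldsymbol\pi_2(b)\otimes\mathbf p(a,2b),$$

and $\boldsymbol\pi_2(a/2)\prec\boldsymbol\pi_2(b)$.

For the rest of the chapter $m\geq3$ is real, and we put $c=mb$, $d=a/m$, and $v=ab=cd$. We will separate the two distributions by a parabola. This device is familiar from lattice-point counts for ellipsoids [8, 9], but here the counts carry exponential weights.

### 4.2 Two quadratic bounds

For a distribution $\mathbf p$ with positive entries, define $F(u)=\sum_n\min\{v,e^up_n\}$. Then

$$F(u)\leq kv+e^uT_k, \tag{10}$$

with equality when $ve^{-u}$ is the $(k+1)$-th largest entry. We write $F_{\rm in}$ and $F_{\rm out}$ for the functions belonging to $(d,c)$ and $(a,b)$.

Introduce the one-pair quantities

$$f_\beta(u)=\sum_n\min\{\beta,e^up_n(\beta)\},\qquad z_\beta=\frac{\beta}{1-e^{-\beta}},$$

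noting that $z_\beta$ increases with $\beta$ and $z_\beta\geq1+\beta/2$. In terms of these,

$$F_{\rm in}(u)=c\sum_{j\geq0}f_d(u-\log z_c-jc),\qquad F_{\rm out}(u)=b\sum_{j\geq0}f_a(u-\log z_b-jb). \tag{11}$$

We need two sums. Write $x_+=\max\{x,0\}$. For $E\geq0$, let $\theta\in[0,\beta)$ be the remainder of $E$ modulo $\beta$. Direct summation gives

$$R_\beta(E):=\beta\sum_{j\geq0}(E-j\beta)_+=\tfrac12E^2+\tfrac12\beta E+\tfrac12\theta(\beta-\theta),$$

$$M_\beta(E):=\beta\sum_{j\geq0}\min\{1,e^{E-j\beta}\}=z_\beta+E-\varepsilon_\beta(\theta),$$

where

$$\varepsilon_\beta(\theta)=\theta-\beta\,\frac{e^\theta-1}{e^\beta-1}\in[0,\theta].$$

For $E\leq0$ we have $R_\beta=0$ and $M_\beta=z_\beta e^E$.

Define also

$$\kappa_\beta=\min\{\beta^2/72,\,1/4\},\qquad B=\frac b2+z_b,\qquad\Delta=\Big(\log\frac{z_c}{z_b^2}\Big)_+ .$$

The appendix proves that

$$\frac{\theta(\beta-\theta)}{2z_\beta}\leq\varepsilon_\beta(\theta)\leq\frac{\theta(\beta-\theta)}2+\kappa_\beta\theta, \tag{12}$$

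and that $c\geq3b$ implies

$$1+\frac c2-\kappa_c\geq B+\Delta. \tag{13}$$

**The initial state.** Since $p_n(d)$ is the integral of $e^{-s}$ over $[nd,(n+1)d]$,

$$f_d(u)\geq\int_0^\infty\min\{1,e^{u-s}\}\,ds=u_++\min\{1,e^u\}.$$

By (11), $F_{\rm in}(E+\log z_c)\geq R_c(E)+M_c(E)$ for all real $E$. In particular $F_{\rm in}(u)\geq e^u$ for $u\leq\log z_c$. For $E\geq0$, the upper bound in (12), together with $\theta\leq E$ and (13), gives

$$F_{\rm in}(E+\log z_c)\geq z_c+(B+\Delta)E+\tfrac12E^2. \tag{14}$$

**The final state.** For any $\zeta\in[z_a,z_b]$ we have

$$f_a(E+\log\zeta)\leq E_++\zeta\min\{1,e^E\}.$$

For $E\leq0$ this is the trivial bound $f_a(u)\leq e^u$. For $E\geq0$ the left side equals $M_a(E+\log(\zeta/z_a))$, which is at most $z_a+\log(\zeta/z_a)+E\leq\zeta+E$.

By (11), $F_{\rm out}(E+\log(\zeta z_b))\leq R_b(E)+\zeta M_b(E)$. For $E\geq0$ we use $\zeta(E-\varepsilon_b)\leq z_b(E-\varepsilon_b)$ and the lower bound in (12), obtaining

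$$F_{\rm out}\big(E+\log(\zeta z_b)\big)\leq\zeta z_b+BE+\tfrac12E^2. \tag{15}$$

### 4.3 Comparing the tails

**The case $z_c\geq z_az_b$.** Choose $\zeta=\min\{z_b,z_c/z_b\}\in[z_a,z_b]$, so that $\zeta z_b=z_ce^{-\Delta}$. For $E\geq0$, evaluating (15) at $E+\Delta$ gives

$$F_{\rm out}(E+\log z_c)\leq\Big[z_ce^{-\Delta}+B\Delta+\tfrac12\Delta^2\Big]+(B+\Delta)E+\tfrac12E^2.$$

The bracket is at most $z_c$. This is clear if $\Delta=0$. Otherwise $z_ce^{-\Delta}=z_b^2$, and $z_b^2\geq z_b(1+b/2)\geq B\geq1$ gives

$$z_c-z_b^2=z_b^2(e^\Delta-1)\geq B\Delta+\tfrac12\Delta^2.$$

By (14), then, $F_{\rm out}(u)\leq F_{\rm in}(u)$ for $u\geq\log z_c$. For smaller $u$ we have $F_{\rm out}(u)\leq e^u\leq F_{\rm in}(u)$. Since (10) says that $T_k=\max_ue^{-u}[F(u)-kv]$, we conclude that $T_k^{\rm in}\geq T_k^{\rm out}$.

**The case $z_c<z_az_b$.** Put $Y=z_az_b$, fix $k$, and let $E=E_k(a,b)$. The $(k+1)$-th largest final probability is $ve^{-E}/Y$, so (10) is an equality for $F_{\rm out}$ at $u=E+\log Y$. Using (14), and (15) with $\zeta=z_a$, we get

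$$kv+z_c\big(e^ET_k^{\rm in}-1\big)\ \geq\ BE+\tfrac12E^2\ \geq\ kv+Y\big(e^ET_k^{\rm out}-1\big).$$

The last parenthesis is nonnegative by (3), so we may replace $Y$ by the smaller number $z_c$. This gives $T_k^{\rm in}\geq T_k^{\rm out}$ and completes the proof of the dilution criterion.

### 4.4 An example: strengthening a very weak pair

Suppose that we want two pairs with $\bar n'=1$, that is, $\beta'=\log2$, and that our weaker pair has $\bar n_2\ll1$. Condition (1) asks for $\bar n_1\geq2/\bar n_2-1$. The exact requirement is

$$\log(1+1/\bar n_1)\,\log(1+1/\bar n_2)\leq(\log2)^2,$$

so the necessary $\bar n_1$ grows only logarithmically with $1/\bar n_2$. For $\bar n_2=1/1023$, condition (1) asks for $\bar n_1=2045$, while the optimum is $1/(2^{1/10}-1)<14$.

## 5 Weak squeezing and symplectic embeddings

For two pairs, our criteria combine into one statement:

*If $\beta_2'/\beta_2$ lies outside the interval $(1/3,2)$, then $\boldsymbol\beta\to\boldsymbol\beta'$ if and only if (5) and (6) hold.*

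We now show that this interval cannot be shortened much, and that no elementary formula describes what happens inside it.

### 5.1 The limit of weak squeezing

Weak squeezing corresponds to multiplying all the parameters by a large number $t$.

**The limiting order.** *For finite $\boldsymbol\beta$ and $\boldsymbol\beta'$, the following are equivalent:*

- *(w1) For every $\mu>1$, we have $t\boldsymbol\beta\to t\mu\boldsymbol\beta'$ for all sufficiently large $t$.*
- *(w2) $E_k(\boldsymbol\beta)\leq E_k(\boldsymbol\beta')$ for all $k$.*

The bounds (3) give

$$\lim_{t\to\infty}t^{-1}\log T_k(t\boldsymbol\beta)=-E_k(\boldsymbol\beta), \tag{16}$$

so (w1) implies (w2). Conversely, write $E'_j=E_j(\boldsymbol\beta')$ and take $t$ so large that $\sum_{j\geq1}e^{-t(\mu-1)E'_j}\leq1$. Then (3) and (w2) give, for all $k\geq1$ simultaneously,

$$T_k(t\mu\boldsymbol\beta')\leq e^{-tE'_k}\sum_{j\geq1}e^{-t(\mu-1)E_j'}\leq e^{-tE_k(\boldsymbol\beta)}\leq T_k(t\boldsymbol\beta).$$

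For two pairs, (w2) has a geometric meaning. Consider the ellipsoid

$$\mathcal E(a,b)=\{(\xi_1,\xi_2)\in\mathbb C^2:|\xi_1|^2/a+|\xi_2|^2/b\leq1\}.$$

McDuff [8, Theorem 1.1] proved that the interior of $\mathcal E(a,b)$ embeds symplectically into $\mathcal E(a',b')$ if and only if $E_k(a,b)\leq E_k(a',b')$ for all $k$, the necessity being due to Hutchings. Hence *LOCC convertibility of two weakly squeezed pairs, in the sense of (w1), is equivalent to symplectic embeddability of the corresponding ellipsoids.*

### 5.2 There is no closed formula for all parameters

It follows that

$$\mu_*(s)=\inf\{\mu:\ (t,st)\to(\mu t,\mu t)\text{ for all large }t\} \tag{17}$$

is the infimum of the sizes $\mu$ of the balls $\mathcal E(\mu,\mu)$ into which $\mathcal E(1,s)$ embeds. McDuff and Schlenk [9] computed this function. Let $\phi_0,\phi_1,\ldots=1,1,2,5,13,\dots$ satisfy $\phi_{n+1}=3\phi_n-\phi_{n-1}$, and put $s_n=(\phi_{n+1}/\phi_n)^2$. Then

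$$\mu_*(s)=\begin{cases}s/\sqrt{s_n}, & s_n\leq s\leq\phi_{n+2}/\phi_n,\\ \sqrt{s_{n+1}}, & \phi_{n+2}/\phi_n\leq s\leq s_{n+1}.\end{cases}$$

This *Fibonacci staircase* has infinitely many corners, accumulating at the fourth power of the golden ratio.

Consequently, *the relation $\boldsymbol\beta\to\boldsymbol\beta'$ for two pairs is not equivalent to any finite logical combination of inequalities built from real constants, arithmetic operations, roots, exponentials, and logarithms of the real parameters.* This includes all such formulas in hyperbolic functions of the $r_j$.

Indeed, Wilkie's theorem [10] states that any subset of $\mathbb R$ defined by a first-order formula in the ordered real field with exponentiation is a finite union of points and intervals. If the relation had such a description, then by (17) the set where $\mu_*$ is not differentiable would be definable in this way. But that set has infinitely many isolated points.

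### 5.3 How sharp the constants are

**Concentration.** Take $1<m<2$ and consider $(b,b)$ and $(a',mb)$, with equality in (5). Put $x=e^{-b}$, $y_1=e^{-a'}$, and $y_2=x^m$, so that

$$(1-y_1)(1-y_2)=(1-x)^2.$$

This gives $y_2<x<y_1$ and, by the arithmetic–geometric mean inequality, $y_1+y_2<2x$. For large $b$ we have $y_1^2<4x^2<y_2$. The three largest final probabilities then add up to

$$(1-x)^2(1+y_1+y_2)<(1-x)^2(1+2x).$$

The right side is the corresponding initial sum, so the conversion is impossible. Yet (6) holds strictly for large $b$, because $a'>b-\log2$. The constant 2 is therefore optimal.

**Dilution.** Here we borrow an obstruction from [9]. For $2.83\leq m<17/6$, the number of levels of $(1/m,m)$ not exceeding 6 is

$$\sum_{j=0}^2\big(\lfloor(6-jm)m\rfloor+1\big)=17+9+1=27,$$

whereas $(1,1)$ has 28. Thus $E_{27}(1/m,m)>E_{27}(1,1)$. By (16), $(t/m,mt)$ cannot be converted into $(t,t)$ for large $t$, although (6) holds. The best uniform constant for dilution therefore lies in $[17/6,3]$. I have not determined its exact value.

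## 6 Catalysts and many copies

### 6.1 Any number of pairs

We call a conversion *catalytic* if $\mathbf p(\boldsymbol\beta)\otimes\mathbf c\prec\mathbf p(\boldsymbol\beta')\otimes\mathbf c$ for some finitely supported distribution $\mathbf c$. In finite dimension such conversions are governed by Rényi entropies [11–13]. Our distributions have infinite support, but (2) reduces the problem to the finite case.

Take all the parameters finite and define

$$\Gamma_\alpha=\sum_j\big[S_\alpha(\beta_j)-S_\alpha(\beta'_j)\big].$$

This extends continuously to $\alpha\in[0,\infty]$. Conditions (5) and (6) read $\Gamma_\infty\geq0$ and $\Gamma_0\geq0$.

**The catalytic criterion.** *If $\Gamma_\alpha>0$ on $[0,\infty]$, the conversion is possible catalytically, and $n$ copies of the initial state can be converted into $n$ copies of the final one for all large $n$. Conversely, either kind of conversion requires $\Gamma_\alpha\geq0$ on $[0,\infty]$.*

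The converse follows from additivity. For the direct part, let $\bar z_\beta=\beta/(e^\beta-1)$, which is convex and decreases from 1 to 0. From (4),

$$\sigma_\alpha(\beta):=-\beta\,\partial_\beta S_\alpha(\beta)=\frac{\bar z_{\alpha\beta}-\alpha\bar z_\beta}{1-\alpha},$$

with $\alpha=1$ understood as a limit. By the convexity of $\bar z$, for $0<\alpha<\infty$ the positive function $\sigma_\alpha$ decreases from 1 to 0. In particular,

$$S_\alpha(\beta)-S_\alpha(\tilde\beta)\leq\log(\tilde\beta/\beta)\qquad\text{for }\beta\leq\tilde\beta. \tag{18}$$

For large $L$, set $m_j=\lfloor L/\beta_j\rfloor$ and $m'_j=\lceil L/\beta'_j\rceil$. By (2),

$$\mathbf p(\boldsymbol\beta)=\mathbf P\otimes\bigotimes_j\mathbf p(m_j\beta_j),\qquad\mathbf p(\boldsymbol\beta')=\mathbf Q\otimes\bigotimes_j\mathbf p(m_j'\beta_j'),$$

where $\mathbf P$ and $\mathbf Q$ have finite support. The infinite factors can be converted pair by pair, because $m_j\beta_j\leq L\leq m'_j\beta'_j$. For the finite ones, (18) and continuity give

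$$S_\alpha(\mathbf P)-S_\alpha(\mathbf Q)\geq\Gamma_\alpha-\sum_j\log\frac{m_j'\beta_j'}{m_j\beta_j},\qquad\alpha\in[0,\infty].$$

The sum vanishes as $L\to\infty$, while $\Gamma_\alpha$ has a positive minimum. For large $L$ the left side is therefore positive on $[0,\infty]$.

Jensen [13] proved that, for finitely supported distributions, these strict inequalities imply $\mathbf P^{\otimes n}\prec\mathbf Q^{\otimes n}$ for all large $n$. By [14], this in turn implies $\mathbf P\otimes\mathbf c\prec\mathbf Q\otimes\mathbf c$ for

$$\mathbf c=\frac1n\bigoplus_{i=0}^{n-1}\mathbf P^{\otimes i}\otimes\mathbf Q^{\otimes(n-1-i)}.$$

Both assertions follow.

### 6.2 Two pairs

*For two pairs, strict inequality in (5) and (6) is sufficient for catalytic and many-copy conversion, whatever the value of $\beta_2'/\beta_2$.*

We must show that $\Gamma_0>0$ and $\Gamma_\infty>0$ force $\Gamma_\alpha>0$. Write

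$$\Gamma_\alpha=\sum_{j=1}^2\int_{\beta_j}^{\beta'_j}\sigma_\alpha(\beta)\frac{d\beta}\beta,\qquad\sigma_0=1,\qquad\sigma_\infty(\beta)=\bar z_\beta.$$

The claim is immediate unless the two parameters move in opposite directions. If $\beta_1<\beta_1'\leq\beta_2'<\beta_2$, the monotonicity of $\sigma_\alpha$ gives $\Gamma_\alpha\geq\sigma_\alpha(\beta_1')\Gamma_0>0$.

If $\beta_1'<\beta_1\leq\beta_2<\beta_2'$, consider

$$\frac{\sigma_\alpha(\beta)}{\sigma_\infty(\beta)}=\frac\alpha{1-\alpha}\left[\frac{e^\beta-1}{e^{\alpha\beta}-1}-1\right].$$

The fraction in the bracket has logarithmic derivative $(z_\beta-z_{\alpha\beta})/\beta$, whose sign is that of $1-\alpha$. The ratio is thus nondecreasing in $\beta$, and

$$\Gamma_\alpha\geq\frac{\sigma_\alpha(\beta_1)}{\sigma_\infty(\beta_1)}\,\Gamma_\infty>0.$$

A catalyst therefore removes the staircase of Chapter 5. For a concrete instance, increase $a'$ slightly in the first example of Section 5.3. The direct conversion remains impossible, but both (5) and (6) are now strict, so a finite-dimensional catalyst makes it possible.

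## Appendix A. Elementary inequalities

Put $y=\beta/2$ and

$$g(\beta)=\log\frac{\sinh y}{y},\qquad\gamma(\beta)=\beta g'(\beta)=y\coth y-1.$$

Both functions vanish at zero and are increasing and convex. We also have

$$z_\beta=e^{y-g}=1+y+\gamma,\qquad\bar z_\beta=z_\beta-\beta=e^{-y-g}.$$

### A.1 The bounds (12)

The case $\theta=0$ is trivial, so let $0<\theta<\beta$.

**Lower bound.** The quotient $\varepsilon_\beta(\theta)/[\theta(\beta-\theta)]$ equals $\bar z_\beta$ times the second divided difference of the exponential at $0,\theta,\beta$. It therefore increases with $\theta$, and is at least its limit $(1-\bar z_\beta)/\beta$ at $\theta=0$. This limit is at least $1/(2z_\beta)$, because

$$z_\beta(1-\bar z_\beta)=z_\beta-e^{-2g}\geq z_\beta-1\geq\beta/2.$$

**Upper bound.** Let $t=\beta-\theta$ and $\lambda=2g'(\beta)=\coth y-1/y$, which satisfies $0\leq\lambda\leq\min\{\beta/6,1\}$. The convexity of $g$ gives $\bar z_\beta/\bar z_\theta\geq e^{-(1+\lambda)t/2}$. Hence

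$$\frac{\varepsilon_\beta(\theta)}\theta-\frac{\beta-\theta}2=1-\frac t2-\frac{\bar z_\beta}{\bar z_\theta}\leq1-\frac t2-e^{-(1+\lambda)t/2}.$$

The maximum of the right side over $t$ is

$$\frac{\lambda-\log(1+\lambda)}{1+\lambda}\leq\frac{\lambda^2}{2(1+\lambda)}\leq\kappa_\beta.$$

### A.2 The bound (13)

Inequality (13) is equivalent to the pair

$$\kappa_c\leq\frac c2-b-\gamma(b),\qquad\kappa_c\leq g(c)-2g(b)-\gamma(b).$$

Both right sides decrease with $b$, so we may take $c=3b$. Then $\kappa_c=\min\{b^2/8,1/4\}$.

The first right side becomes $1-\bar z_b\geq b/(2+b)$. This is at least $b^2/8$ for $b\leq2$, and at least $1/2$ otherwise.

Call the second right side $\eta(b)=g(3b)-2g(b)-\gamma(b)$, so that $\eta(0)=0$. With $y=b/2$ and $s=\sinh y$, differentiation gives

$$b\,\eta'(b)=1+\frac{y^2}{s^2}-3y(\coth y-\coth3y)=1+\frac{y^2}{s^2}-\frac{2y}{s}\cdot\frac{3\cosh y}{3+4s^2}.$$

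Using $2y/s\leq1+y^2/s^2$ and $\cosh y\leq1+s^2/2$, we obtain

$$b\,\eta'(b)\geq\frac{5(s^2+y^2)}{6+8s^2}>0.$$

For $b\leq\sqrt2$ we have $s^2(5-8y^2)\geq y^2$, so the last fraction is at least $y^2=b^2/4$. Integration gives $\eta(b)\geq b^2/8$ in this range. For larger $b$, monotonicity gives $\eta(b)\geq\eta(\sqrt2)\geq1/4$. This proves (13).
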